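\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\def\H{{\mathcal H}}
\def\cX{{\mathcal X}}
\def\g{{\mathfrak g}}
\def\CH{\mathrm{CH}}
\def\Sp{\mathrm{Sp}}
\def\l{{\lambda}}
\def\a{{\alpha}}
\def\b{{\beta}}
\def\Om{{\Omega}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Arithmetic Schubert classes]
{Arithmetic Schubert classes and heights on generalized flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

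\begin{abstract}
Let $X=G/B$ be the flag variety of a semisimple Chevalley group of any
type. We attach a canonical class in the arithmetic Chow ring of $X$ to
each Schubert variety, and prove a closed Chevalley formula for these
classes in which every term is nonnegative. The formula determines the
ring structure. The arithmetic Schubert structure constants are rational
numbers, equal to the Mahler measures of incidence hypersurfaces. We also
show that Schubert cycles do not minimize the height in their homology
class when $G$ is a classical group of large rank.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

\noindent
Let $G$ be a semisimple Chevalley group and $X=G/B$ its flag variety over
$\Spec\Z$. Classical Schubert calculus starts from two facts which hold in
every Lie type. The Schubert varieties give a canonical basis of the Chow
ring $\CH(X)$, and Chevalley's formula multiplies this basis by a nef
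divisor, with explicit nonnegative coefficients. Our aim is to establish
both facts for the arithmetic Chow ring $\wh{\CH}(X)$ of Gillet and
Soul\'e \cite{GS1}.

Arithmetic Schubert calculus was initiated by Maillot \cite{Ma} and
developed for the classical groups by Tamvakis \cite{T1,T2,T3,T5,T6}. In
these works a Schubert class is lifted to $\wh{\CH}(X)$ by evaluating a
Schubert polynomial on arithmetic Chern classes. The lift depends on the
polynomial, and for the symplectic group a new family of polynomials had to
be constructed in \cite{T5}. The product of two lifts involves a Bott-Chern
form, which is obtained by an algorithm from the curvature of the
tautological bundles. Negative terms appear already in the Pieri rule for
Grassmannians of lines; see \cite{KT}. For arbitrary $G$, Kaiser and
K\"ohler \cite{KK} computed the height of $X$, that is, the intersection
numbers of top degree (see also \cite{T4}).

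We use no polynomials to define the lifts. Let $K$ be the compact form of
$G(\C)$, and let $\kappa_v$ be the average over $K$ of the current of
integration on the Schubert variety $X^v$ of codimension $\ell(v)$. The
{\em arithmetic Schubert class} $\xi_v$ is the unique lift of $[X^v]$ which
has curvature $\kappa_v$ and assigns height zero to all Schubert varieties
of relative dimension $\ell(v)-1$. These classes are compatible with all
the divided difference operators, with the projections to $G/P$, and with
the inclusions of Dynkin diagrams.

Our main result (Theorem \ref{chevthm}) is the identity
\[
\wh{c}_1(\ov{L}_\l)\cdot\xi_v=
\sum_{\ell(vs_\b)=\ell(v)+1}\la\l,\b^\vee\ra\,\xi_{vs_\b}+\eta_v(\l),
\]
together with a closed formula for the invariant differential form
$\eta_v(\l)$. The formula is a finite sum over sequences of positive roots,
and if $\l$ is dominant, then each summand is a nonnegative rational
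multiple of a hermitian square. On a Grassmannian, $\eta_v(\l)$ is simply
$\kappa_v$ times the sum of the reciprocal hook lengths of a Young diagram.
In Theorem \ref{ringthm} we deduce an arithmetic Giambelli formula, a
formula for any product $\xi_u\xi_v$, and closed expressions for the
Bott-Chern forms of \cite{T1,T5,T6}, all valid for the exceptional groups
as well.

The proof rests on one observation. A Schubert current, multiplied by a
real power of an extremal Pl\"ucker coordinate, is an eigenvector of the
Casimir operator, and therefore so is its average over $K$. This gives a
triangular recursion of the kind studied in \cite{ABRR}. When the exponent
is zero, it is the recursion which defines Kostant's harmonic forms
\cite{Ko}, and the form $\eta_v(\l)$ comes from the derivative with respect
to the exponent. The link between Kostant's forms and the Harish-Chandra
$c$-function, which we also use, is due to Lu \cite{Lu}; see also
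\cite{EL}.

The last part of the paper concerns heights. The height of a cycle in
projective space is given by a Mahler measure of its Chow form
\cite{Ph,BoGS}. Theorem \ref{mahlerthm} extends this to every product of
the classes $\xi_v$. In particular, the hypersurface of flags for which an
overdetermined Schubert problem has a solution has rational Mahler measure.
In projective space one also knows that sums of coordinate subspaces have
the least height among the effective cycles of given dimension and degree
\cite[\S 5.2]{BoGS}. Over function fields, small heights on flag varieties
are again governed by Schubert varieties \cite{FLQ}. Theorem \ref{smallthm}
shows that over $\Z$ the situation is different: for a classical group of
large rank there are hypersurfaces in $X$ of much smaller height than the
homologous Schubert cycle.

One natural question is left open. We prove that the arithmetic structure
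constants are nonnegative when one factor is a divisor, and in top degree,
but we do not know if they are always nonnegative. For the classical
constants in type A, a counting rule was recently found by Lam \cite{La}.

Section \ref{prelims} fixes the notation. The averages of Schubert currents
are computed in \S \ref{hdg}, and the arithmetic Schubert calculus is
derived from them in \S \ref{asc}. Section \ref{heights} treats Mahler
measures and heights, and closes with the example of $\Sp_4/B$, where we
compare our formulas with those of \cite{T5}.

\section{Preliminary definitions}
\label{prelims}

\subsection{Flag varieties over $\Spec\Z$}
We take $G$ to be simply connected, with opposite Borel subgroups $B=TN$
and $B^-=TN^-$. Let $\Phi^+$ be the set of positive roots, $\rho$ their
half sum, $W$ the Weyl group, $w_0$ its longest element, and $(\ ,\,)$ a
rational $W$-invariant inner product on weights. Choose a Chevalley basis
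of $\g=\mathrm{Lie}\,G(\C)$, with root vectors $e_\b$, $f_\b$ such that
$[e_\b,f_\b]=\b^\vee$. Let $K\subset G(\C)$ be the compact form whose Lie
algebra contains the elements $zf_\b-\ov{z}e_\b$ for $z\in\C$. We represent
the elements of $W$ in $K\cap G(\Z)$.

The scheme $X=G/B$ is smooth of relative dimension $d=|\Phi^+|$, with base
point $o$. The Schubert varieties $X_w$ and $X^w=w_0X_{w_0w}$ are the
closures of the cells $Bwo$ and $B^-wo$. They have relative dimension and
codimension $\ell(w)$, respectively, and $X_w\cap X^v$ is empty unless
$v\leq w$. We refer to \cite[II.13, II.14]{Ja} for these schemes.

For a weight $\l$, let $\ov{L}_\l$ be the line bundle whose local sections
are functions on $G$ with $s(gb)=\l(b)s(g)$, equipped with the metric
$\|s\|(ko)=|s(k)|$ for $k\in K$. Put $\wh{\l}=\wh{c}_1(\ov{L}_\l)$ and
$\omega_\l=c_1(\ov{L}_\l)$. If $\l$ is dominant, with highest weight vector
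$\mathrm{v}_\l$, we let $p_{w\l}(g)$ be the coefficient of $w\mathrm{v}_\l$
in $g\mathrm{v}_\l$. This section has norm at most one and is a unit on
both cells through $wo$. Chevalley's formula states that
\begin{equation}
\label{classchev}
\dv(p_{w\l}|_{X_w})=\sum_{ws_\b\lessdot w}\la\l,\b^\vee\ra X_{ws_\b},
\qquad
\dv(p_{w\l}|_{X^w})=\sum_{ws_\b\gtrdot w}\la\l,\b^\vee\ra X^{ws_\b},
\end{equation}
where $\b\in\Phi^+$ and $\lessdot$ denotes a covering relation in the
Bruhat order.

Let $I(v)=\{\b\in\Phi^+\ |\ v\b<0\}$; the sum of these roots is
$\rho-v^{-1}\rho$. For $\b\in I(v)$, the number
$h_v(\b)=-\la v^{-1}\rho,\b^\vee\ra$ is a positive integer. Define
\[
c_v=\prod_{\b\in I(v)}h_v(\b)\qquad\text{and}\qquad
H_v(\l)=\sum_{\b\in I(v)}\frac{\la\l,\b^\vee\ra}{h_v(\b)}.
\]
For the $k$-dimensional Schubert variety in a projective space
$\mathrm{SL}_n/P$ and the hyperplane class $\l$, the number $H_v(\l)$ is
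the harmonic number $\H_k=1+\frac12+\cdots+\frac1k$. We set $\H_0=0$.

\subsection{The arithmetic Chow ring}
Let $\wt{A}^{p,p}(X_\R)$ denote the real $(p,p)$-forms on $X(\C)$ on which
complex conjugation acts by $(-1)^p$, taken modulo the images of $\partial$
and $\ov{\partial}$. As $X$ is cellular, there are exact sequences
\cite{GS1,KM}
\begin{equation}
\label{ses}
0\longrightarrow\wt{A}^{p-1,p-1}(X_\R)\longrightarrow\wh{\CH}^p(X)
\stackrel{\zeta}\longrightarrow\CH^p(X)\longrightarrow 0.
\end{equation}
We identify a form $\eta$ with its image in $\wh{\CH}(X)$. The curvature of
a class $x$ is denoted $\omega(x)$. Thus $\omega(\eta)=dd^c\eta$ and
$x\cdot\eta=\omega(x)\wedge\eta$. By the $\partial\ov{\partial}$-lemma, the
kernel of $dd^c$ on $\wt{A}^{p,p}(X_\R)$ is the real cohomology group of
degree $2p$.

If $x\in\wh{\CH}^p$ and $Z$ is a cycle of absolute dimension $p$ on a
smooth projective scheme over $\Z$, we write $\la x,Z\ra$ for {\em twice}
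the height pairing of \cite[\S 2.3]{BoGS}. Its basic properties are
\begin{align}
\la\eta,Z\ra&=\int_{Z(\C)}\eta, \notag\\
\la x\,\wh{c}_1(\ov{L}),Z\ra&=\la x,\dv(s)\ra
-\int_{Z(\C)}\log\|s\|^2\,\omega(x), \label{cut}\\
2\,\wh{\deg}\,(x\cdot(Z,g_Z))&=\la x,Z\ra+\int\omega(x)\wedge g_Z.
\label{green}
\end{align}
In (\ref{cut}), $Z$ is integral and $s$ is a nonzero rational section of
$L|_Z$. Moreover, $\la f^*x,Z\ra=\la x,f_*Z\ra$, and
$\la f_*x,Z\ra=\la x,f^*Z\ra$ if $f$ is smooth. The Faltings height of $Z$
with respect to $\ov{L}_\l$ is $h_\l(Z)=\frac12\la\wh{\l}^{\,p},Z\ra$.

\section{Hermitian differential geometry}
\label{hdg}

In this section all varieties and groups are taken over $\C$.

\subsection{Invariant forms}
Let $\Lambda$ be the exterior algebra of the cotangent space
$(\g/\mathfrak{b})^*$ at $o$. It is a $B$-module, generated as an algebra
by the basis $z_\b$ dual to the $f_\b$. The element $z_\b$ has weight $\b$,
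and $e_\a$ acts by the derivation with $(e_\a z_\b)(Y)=-z_\b([e_\a,Y])$.
For $\theta\in\Lambda^p$, define
\[
|\theta|^2=(-1)^{p(p-1)/2}\Bigl(\frac{i}{2\pi}\Bigr)^p\,
\theta\wedge\ov{\theta}.
\]
We identify the $(p,p)$-covectors at $o$ with
$\Lambda^p\otimes\ov{\Lambda^p}$, in such a way that $|\theta|^2$
corresponds to $\theta\otimes\ov{\theta}$. The $K$-invariant forms on $X$
are then the tensors fixed by $K\cap T$. In particular, $|\theta|^2$ is an
invariant form whenever $\theta$ is a weight vector. Set
$\Om_\b=|z_\b|^2$ and $\Om=\prod_\b\Om_\b$. We have
$\omega_\l=\sum_\b\la\l,\b^\vee\ra\Om_\b$.

For $w\in W$, let
\[
\theta_w=\bigwedge_{\b\in I(w)}z_\b\qquad\text{and}\qquad
\tau_w=\bigwedge_{\b\in I(w)}f_\b,
\]
and let $U_w=N^-\cap w^{-1}Nw$. Give $U_w$ the Haar measure $dx$ which
equals $|\theta_w|^2$ at the identity, and write $x=k(x)n(x)t(x)$ for the
Iwasawa decomposition, with $k(x)\in K$, $n(x)\in N$, and $t(x)$ in the
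positive real torus. The Gindikin-Karpelevich formula
\cite[IV.6]{He} says that
\begin{equation}
\label{GK}
\int_{U_w}t(x)^{-2(\rho+\nu)}\,dx=
\prod_{\b\in I(w)}\frac{1}{\la\nu,\b^\vee\ra}
\end{equation}
whenever all the denominators are positive.

The map $x\mapsto wxo$ identifies $U_w$ with the open cell in $X_w$, and
$\|p_{w\l}\|=t(x)^{-\l}$ there. When we translate the point $wxo$ back to
$o$ by $(wk(x))^{-1}$, the left invariant frame of $U_w$ becomes
$n(x)t(x)\tau_w$. Hence, for a weight vector $\theta\in\Lambda^{\ell(w)}$,
a dominant weight $\l$, and $s\geq 0$,
\begin{equation}
\label{intform}
\int_{X_w}\|p_{w\l}\|^{2s}\,|\theta|^2=
\int_{U_w}t(x)^{-2(\rho-w^{-1}\rho+s\l)}\,|\theta(n(x)\tau_w)|^2\,dx.
\end{equation}
A comparison of weights shows that $|\theta_w(n\tau_w)|=1$ for all
$n\in N$, so (\ref{GK}) gives
\begin{equation}
\label{cellint}
\int_{X_w}\|p_{w\l}\|^{2s}\,|\theta_w|^2=
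\prod_{\b\in I(w)}\frac{1}{h_w(\b)+s\la\l,\b^\vee\ra}.
\end{equation}
In particular, $\int_X\Om=1/c_{w_0}$.

\subsection{Averages of Schubert currents}
Fix $v\in W$ and a dominant weight $\l$. For $s\geq 0$, consider
\[
\kappa_v(s)=\int_K k_*\bigl(\|p_{v\l}\|^{2s}\,\delta_{X^v}\bigr)\,dk,
\]
where $dk$ has total mass one. This current is invariant under a transitive
group, so it is a smooth form. We put $\kappa_v=\kappa_v(0)$. The forms
$\kappa_v$ are closed, and they represent the basis of the cohomology which
is dual to the $X_w$.

\begin{defn}
A {\em $v$-path} is a sequence $\pi=(\b_1,\ldots,\b_r)$ of positive roots,
with $r\geq 0$, such that the vector
$\theta_\pi=e_{\b_r}\cdots e_{\b_1}\theta_v$ is not zero. For such a
sequence we set $\gamma_j=\b_1+\cdots+\b_j$. For any $\gamma$ in the root
lattice, let
\[
D_v(\gamma)=2(v^{-1}\rho,\gamma)-(\gamma,\gamma).
\]
\end{defn}

There are finitely many $v$-paths, and the $\theta_\pi$ span the
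$B$-submodule $M_v$ of $\Lambda$ generated by $\theta_v$. Let $M_v[\gamma]$
be its weight space of weight $\rho-v^{-1}\rho+\gamma$.

\begin{prop}
\label{avprop}
If $\gamma\neq 0$ and $M_v[\gamma]\neq 0$, then $D_v(\gamma)>0$. We have
\[
\kappa_v(s)=c_v(s)\sum_\pi\ \prod_{j=1}^r
\frac{(\b_j,\b_j)}{D_v(\gamma_j)+2s(\l,\gamma_j)}\ |\theta_\pi|^2,
\]
summed over all $v$-paths $\pi$, where $c_v(s)$ is a rational function of
$s$ with $c_v(0)=c_v$.
\end{prop}

\begin{proof}
Let $w=w_0v$, so that $I(w)$ is the complement of $I(v)$. Since $N$ acts
trivially on $\Lambda^d$, we have
$|\theta(n\tau_w)|^2\,\Om=|\theta|^2\wedge|n\theta_v|^2$ for
$\theta\in\Lambda^{\ell(w)}$. An invariant form is determined by its
pairings with the invariant forms $|\theta|^2$ of complementary degree.
Therefore (\ref{intform}) shows that the value of $\kappa_v(s)$ at $o$ is
\[
c_{w_0}\int_{U_w}t(x)^{-2(\rho+v^{-1}\rho+s\l)}\,|n(x)\theta_v|^2\,dx.
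\]
It follows that $\kappa_v(s)=\sum_\gamma A_\gamma$, where $A_\gamma$ is a
positive semidefinite tensor in $M_v[\gamma]\otimes\ov{M_v[\gamma]}$. By
(\ref{GK}), we have $A_0=c_v(s)|\theta_v|^2$, with
\[
c_v(s)=c_{w_0}\prod_{\b\in I(w)}\la v^{-1}\rho+s\l,\b^\vee\ra^{-1}.
\]
The product of the numbers $|\la v^{-1}\rho,\b^\vee\ra|$ over all
$\b\in\Phi^+$ is $c_{w_0}$, and hence $c_v(0)=c_v$.

We claim that
\begin{equation}
\label{rec}
\bigl(D_v(\gamma)+2s(\l,\gamma)\bigr)A_\gamma=
\sum_{\b\in\Phi^+}(\b,\b)\,(e_\b\otimes\ov{e}_\b)\,A_{\gamma-\b}.
\end{equation}
Let $p=\ell(v)$. A current of type $(p,p)$ with values in the real line
bundle $|L_\l|^{2s}$ is the same as a generalized function
$F:G\to\Lambda^p\otimes\ov{\Lambda^p}$ such that
\begin{equation}
\label{right}
F(gb)=|\l(b)|^{2s}\,b^{-1}F(g)\qquad\text{for }b\in B.
\end{equation}
The function attached to $|p_{v\l}|^{2s}\delta_{X^v}$ also satisfies
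\begin{equation}
\label{left}
F(n^-tg)=|(v\l)(t)|^{2s}F(g)\qquad\text{for }n^-\in N^-,\ t\in T.
\end{equation}
For $Y\in\g$, let $R_YF(g)$ and $\ov{R}_YF(g)$ be the derivatives of
$F(g\exp zY)$ at $z=0$ with respect to $z$ and $\ov{z}$. The operators
$R_Y$ extend to the enveloping algebra, which contains the Casimir element
\[
\mathcal{C}=\sum_i h_i^2+2h_\rho+\sum_{\b\in\Phi^+}(\b,\b)f_\b e_\b.
\]
Here the $h_i$ form an orthonormal basis of the Cartan subalgebra, and
$h_\rho$ is dual to $\rho$. Since $\mathcal{C}$ is central, we may compute
$R_{\mathcal{C}}$ by differentiating on the left. Equation (\ref{left})
then gives
\begin{equation}
\label{eigen}
R_{\mathcal{C}}F=(sv\l,sv\l+2\rho)\,F=
\bigl(|s\l+v^{-1}\rho|^2-|\rho|^2\bigr)F.
\end{equation}

Now replace $F$ by its average under left translation by $K$. Then
(\ref{right}) and (\ref{eigen}) still hold, $F$ is smooth, and
$F(1)=\sum A_\gamma$. From (\ref{right}) we obtain
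\[
R_hF=(s\l(h)-h\otimes 1)F,\qquad R_{e_\b}F=-(e_\b\otimes 1)F,\qquad
\ov{R}_{e_\b}F=-(1\otimes\ov{e}_\b)F.
\]
The function $F(\exp(zf_\b-\ov{z}e_\b))$ is constant, so
$R_{f_\b}F(1)=\ov{R}_{e_\b}F(1)$. We deduce that
$R_{f_\b}R_{e_\b}F(1)=(e_\b\otimes\ov{e}_\b)F(1)$. The component of
$R_{\mathcal{C}}F(1)$ indexed by $\gamma$ is therefore
\[
\bigl(|s\l+v^{-1}\rho-\gamma|^2-|\rho|^2\bigr)A_\gamma+
\sum_\b(\b,\b)\,(e_\b\otimes\ov{e}_\b)A_{\gamma-\b}.
\]
Comparing this with (\ref{eigen}) proves (\ref{rec}).

Take $s=0$. We show by induction on the height of $\gamma$ that $A_\gamma$
has full rank on $M_v[\gamma]$. This is clear for $\gamma=0$. If
$\gamma\neq 0$ and $M_v[\gamma]\neq 0$, the right hand side of (\ref{rec})
is positive semidefinite and of full rank on
$\sum_\b e_\b M_v[\gamma-\b]=M_v[\gamma]$. As $A_\gamma$ is positive
semidefinite, it follows that $D_v(\gamma)>0$ and that $A_\gamma$ has full
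rank. Finally, $(\l,\gamma)\geq 0$, so for every $s\geq 0$ we can solve
(\ref{rec}) by iteration. This yields the stated formula.
\end{proof}

\begin{cor}
\label{periods}
Suppose that $\ell(w)=\ell(v)$ and let $\pi$ be a $v$-path. Then
$|\theta_\pi|^2$ restricts to zero on $X_w$, unless $w=v$ and $\pi$ is
empty. Moreover,
\[
-\int_{X_w}\log\|p_{w\l}\|^2\,\kappa_v=\delta_{vw}\,H_v(\l).
\]
\end{cor}

\begin{proof}
If $\theta_\pi(n\tau_w)\neq 0$ for some $n\in N$, then $n^{-1}\theta_\pi$
has a nonzero component in $M_v[\gamma]$ for
$\gamma=v^{-1}\rho-w^{-1}\rho$. But
$D_v(\gamma)=|v^{-1}\rho|^2-|w^{-1}\rho|^2=0$, so $\gamma=0$ by Proposition
\ref{avprop}. Thus $w=v$, and $\pi$ is empty because $N$ can only raise
weights. For the second assertion, differentiate (\ref{cellint}) at $s=0$.
\end{proof}

\section{Arithmetic Schubert calculus}
\label{asc}

\subsection{Arithmetic Schubert classes}
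\label{classes}
The group $K$ and the cycles $X^v(\C)$ are stable under complex
conjugation, so the forms $\kappa_v(s)$ define classes in $\wt{A}(X_\R)$.

\begin{defn}
\label{xidef}
For $v\in W$, the {\em arithmetic Schubert class} $\xi_v$ is the element of
$\wh{\CH}^{\ell(v)}(X)$ such that
\[
\zeta(\xi_v)=[X^v],\qquad \omega(\xi_v)=\kappa_v,\qquad
\la\xi_v,X_w\ra=0\ \text{ whenever }\ \ell(w)=\ell(v)-1.
\]
\end{defn}

The first two conditions can be met by the $\partial\ov{\partial}$-lemma.
They determine $\xi_v$ up to a real cohomology class of degree
$2\ell(v)-2$, which is fixed by the third. Thus $\xi_v$ exists and is
unique. For example, $\xi_{s_i}=\wh{\varpi}_i$, where $\varpi_i$ is the
$i$-th fundamental weight. The same definition applies on any $G/P$. We
record three properties.

\medskip
(a) If $v$ is of minimal length in $vW_P$, then $\xi_v$ is the pullback of
the corresponding class on $G/P$.

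\medskip
(b) Let $\pi_i:X\to G/P_i$ be the projection for a minimal parabolic
subgroup, and $\partial_i=\pi_i^*\pi_{i*}$. Then
$\partial_i\xi_v=\xi_{vs_i}$ if $vs_i<v$, and $\partial_i\xi_v=0$
otherwise.

\medskip
(c) Let $X_J\subset X$ be the flag variety of a subdiagram $J$ of the
Dynkin diagram. The restriction of $\xi_v$ to $X_J$ is the class $\xi_v$ of
$X_J$ if $v\in W_J$, and is zero otherwise.

\medskip
Each of these is proved by checking the three conditions of Definition
\ref{xidef}. In (a) and (b), the maps involved commute with $K$ and send a
Schubert variety to a Schubert variety or to zero. In (c), the condition on
the curvature follows from Proposition \ref{avprop}, by setting $z_\b=0$
for the roots $\b$ outside the span of $J$.

\subsection{The arithmetic Chevalley formula}
For $v\in W$ and any weight $\l$, define the invariant form
\begin{equation}
\label{etadef}
\eta_v(\l)=c_v\sum_\pi
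\Biggl(\prod_{j=1}^r\frac{(\b_j,\b_j)}{D_v(\gamma_j)}\Biggr)
\Biggl(H_v(\l)+\sum_{j=1}^r\frac{2(\l,\gamma_j)}{D_v(\gamma_j)}\Biggr)
|\theta_\pi|^2,
\end{equation}
where the sum is over all $v$-paths $\pi=(\b_1,\ldots,\b_r)$.

\begin{thm}
\label{chevthm}
For every weight $\l$ and every $v\in W$, we have
\begin{equation}
\label{chev}
\wh{\l}\cdot\xi_v=\sum_{vs_\b\gtrdot v}\la\l,\b^\vee\ra\,\xi_{vs_\b}
+\eta_v(\l)
\end{equation}
in $\wh{\CH}(X)$. If $\l$ is dominant, then all the coefficients in
{\em (\ref{etadef})} and {\em (\ref{chev})} are nonnegative rational
numbers.
\end{thm}

\begin{proof}
The last assertion follows from the inequality $D_v(\gamma_j)>0$ of
Proposition \ref{avprop}. Both sides of (\ref{chev}) are additive in $\l$,
so we may assume that $\l$ is dominant. By (\ref{classchev}) and
(\ref{ses}), the difference
\[
\eta=\wh{\l}\cdot\xi_v-\sum\la\l,\b^\vee\ra\,\xi_{vs_\b}
\]
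lies in $\wt{A}(X_\R)$. It is enough to show that $\eta$ and $\eta_v(\l)$
have the same image under $dd^c$, and the same integral over each $X_w$
with $\ell(w)=\ell(v)$.

The Poincar\'e-Lelong formula on $X^v$ and (\ref{classchev}) give
\[
dd^c\bigl(-\log\|p_{v\l}\|^2\,\delta_{X^v}\bigr)=
\omega_\l\wedge\delta_{X^v}-\sum\la\l,\b^\vee\ra\,\delta_{X^{vs_\b}}.
\]
Average this equation over $K$. The right hand side becomes $dd^c\eta$, and
the current in parentheses becomes $-\kappa_v'(0)$. By Proposition
\ref{avprop}, the form $-\kappa_v'(0)$ differs from $\eta_v(\l)$ by a
constant multiple of the closed form $\kappa_v$. Hence
$dd^c\eta=dd^c\eta_v(\l)$.

Now let $\ell(w)=\ell(v)$. By definition, the classes $\xi_{vs_\b}$ pair to
zero with $X_w$, and $\xi_v$ pairs to zero with the divisor of $p_{w\l}$ on
$X_w$. Using (\ref{cut}) and Corollary \ref{periods}, we find that
\[
\int_{X_w}\eta=\la\wh{\l}\cdot\xi_v,X_w\ra
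=-\int_{X_w}\log\|p_{w\l}\|^2\,\kappa_v=\delta_{vw}H_v(\l).
\]
The same corollary and (\ref{cellint}) show that this is also the integral
of $\eta_v(\l)$.
\end{proof}

\begin{cor}
\label{hss}
Suppose that the unipotent radical of $P$ is abelian, that $\l$ is a
character of $P$, and that $v$ is minimal in $vW_P$. Then
$\eta_v(\l)=H_v(\l)\,\kappa_v$.
\end{cor}

\begin{proof}
The vector $\theta_v$ lies in the exterior algebra of
$(\g/\mathfrak{p})^*$, on which the unipotent radical acts trivially. Hence
a $v$-path consists of roots of the Levi subgroup, and these are orthogonal
to $\l$.
\end{proof}

For instance, the Schubert varieties in the Grassmannian of $n$-planes in
$m$-space are indexed by the $n$-element subsets $S$ of $\{1,\ldots,m\}$.
For the Pl\"ucker line bundle we get
\begin{equation}
\label{hooks}
H_S=\sum_{x<y,\ x\notin S,\ y\in S}\frac{1}{y-x},
\end{equation}
and the numbers $y-x$ are the hook lengths of the corresponding Young
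diagram.

\subsection{The ring structure}
Let $f$ be a polynomial in the weights with rational coefficients, and
$\wh{f}$ its value on the classes $\wh{\l}$. This is an element of
$\wh{\CH}(X)\otimes\Q$, which contains $\wh{\CH}(X)$ by (\ref{ses}). Let
$N_v^w(f)$ be the coefficient of $[X^w]$ in the classical product
$f\cdot[X^v]$. For a monomial $f=\l_1\cdots\l_r$, define
\begin{equation}
\label{Rdef}
\mathcal{R}_v(f)=\sum_{j=1}^r\sum_{y\in W}N_v^y(\l_1\cdots\l_{j-1})\,
\eta_y(\l_j)\wedge\omega_{\l_{j+1}}\wedge\cdots\wedge\omega_{\l_r}.
\end{equation}
Applying Theorem \ref{chevthm} $r$ times gives
\begin{equation}
\label{iter}
\wh{f}\cdot\xi_v=\sum_wN_v^w(f)\,\xi_w+\mathcal{R}_v(f).
\end{equation}
In particular, the class of $\mathcal{R}_v(f)$ in $\wt{A}(X_\R)$ depends
only on $f$, and both it and (\ref{iter}) extend linearly to all
polynomials. If $f$ lies in the ideal of relations of $\CH(X)$, then
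$\wh{f}=\mathcal{R}_1(f)$. For the symplectic group, this is a closed
formula for the classes computed by the algorithm of \cite{T5}.

\begin{thm}
\label{ringthm}
We have $\wh{\CH}(X)=\bigoplus_{w\in W}\Z\,\xi_w\oplus\wt{A}(X_\R)$. If
$f_u$ is any homogeneous polynomial representing $[X^u]$, then
\begin{align*}
\xi_u&=\wh{f}_u-\mathcal{R}_1(f_u),\\
\xi_u\cdot\xi_v&=\sum_wc_{uv}^w\,\xi_w+\mathcal{R}_v(f_u)
-\mathcal{R}_1(f_u)\wedge\kappa_v,
\end{align*}
where the $c_{uv}^w$ are the classical structure constants. Furthermore,
the number $\la\xi_{v_1}\cdots\xi_{v_r},X_w\ra$ is rational whenever
$\sum\ell(v_i)=\ell(w)+1$.
\end{thm}

\begin{proof}
The decomposition comes from (\ref{ses}), and the two formulas from
(\ref{iter}). Call an invariant $(p,p)$-form rational if it is a rational
combination of the monomials in the $z_\b$ and $\ov{z}_\b$, multiplied by
$(i/2\pi)^p$. Such forms constitute a ring, which contains the $\omega_\l$,
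$\kappa_v$, and $\eta_v(\l)$. By the product formula and induction,
$\xi_{v_1}\cdots\xi_{v_r}$ is an integral combination of arithmetic
Schubert classes plus a rational form $\varphi$. Its pairing with $X_w$ is
\[
\int_{X_w}\varphi=\int_X\varphi\wedge\kappa_{w_0w},
\]
a rational multiple of $\int_X\Om=1/c_{w_0}$.
\end{proof}

We call $\wt{c}_{uv}^{\,w}=\la\xi_u\xi_v,X_w\ra$, for
$\ell(w)=\ell(u)+\ell(v)-1$, the {\em arithmetic structure constants}. On a
hermitian symmetric space all invariant forms are closed, so there
$\xi_u\xi_v=\sum c_{uv}^w\,\xi_w+\sum\wt{c}_{uv}^{\,w}\,\kappa_w$.

\section{Mahler measures and heights}
\label{heights}

\subsection{Incidence hypersurfaces}
Identify $N$ with the open cell of $X$ by $n\mapsto nw_0o$, and give
$N(\C)$ the invariant probability measure $\kappa_{w_0}$. The {\em Mahler
measure} of a nonzero polynomial $\phi\in\Z[N^r]$ is
\[
m(\phi)=\int_{N(\C)^r}\log|\phi|^2.
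\]

Let $\cX_v\subset X\times X$ be the $G$-invariant subscheme whose fiber
over the point $o$ of the first factor is $X_{w_0v}$. Its fiber over
$n\in N$ is $nX^v$. We regard $\cX_v$ as a scheme over the second factor;
as such it is locally trivial, hence flat. Let $Z$ be an effective cycle on
$X$ of absolute dimension $\ell(v_1)+\cdots+\ell(v_r)$. The direct image in
$X^r$ of
\[
\cX_{v_1}\times_X\cdots\times_X\cX_{v_r}\times_XZ
\]
is an effective divisor $\mathcal{D}$. On the affine space $N^r$ it has an
equation $\phi_Z\in\Z[N^r]$, unique up to sign. This is the analogue of the
Chow form for the condition that
$Z\cap n_1X^{v_1}\cap\cdots\cap n_rX^{v_r}$ be nonempty.

\begin{thm}
\label{mahlerthm}
We have $\la\xi_{v_1}\cdots\xi_{v_r},Z\ra=m(\phi_Z)$. In particular,
$m(\phi_Z)$ is a rational number if $Z$ is a Schubert variety.
\end{thm}

\begin{proof}
Let $q_1$, $q_2$ be the projections of $X\times X$. Choose a Green current
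$g$ for $\cX_v$ which is invariant under the diagonal action of $K$. The
current $\chi=q_{2*}(g\wedge q_1^*\kappa_{w_0})$ is invariant, and
therefore smooth. Set
\[
x_v=q_{2*}\bigl((\cX_v,g)\cdot q_1^*\xi_{w_0}\bigr)-\chi.
\]
Then $\zeta(x_v)=[X^v]$ and
$\omega(x_v)=q_{2*}(\delta_{\cX_v}\wedge q_1^*\kappa_{w_0})=\kappa_v$.

Let $Y$ be a power of $X$, regarded as a scheme over its last factor; we
omit pullbacks from the notation. Take $y\in\wh{\CH}^p(Y)$ and a cycle $Z'$
on $Y$ of absolute dimension $p+\ell(v)$. Choose a Green form $g'$ of
logarithmic type for $Z'$, with curvature $\omega'$. The cycles $\cX_v$ and
$Z'$ meet properly on $X\times Y$, by flatness, and
\[
(\cX_v,g)\cdot(Z',g')=
(\cX_v\times_XZ',\ g'\wedge\delta_{\cX_v}+\omega'\wedge g).
\]
Multiply by $\xi_{w_0}\boxtimes y$ and apply (\ref{green}) and the
projection formula. The result is
\[
2\,\wh{\deg}\bigl(y\,(x_v+\chi)\,(Z',g')\bigr)=
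\la\xi_{w_0}\boxtimes y,\ \cX_v\times_XZ'\ra+
\int_{Y(\C)}\omega(y)\wedge(\kappa_v\wedge g'+\chi\wedge\omega').
\]
The terms with $\chi$ cancel, and a second use of (\ref{green}) gives
\begin{equation}
\label{transfer}
\la y\,x_v,Z'\ra=\la\xi_{w_0}\boxtimes y,\ \cX_v\times_XZ'\ra.
\end{equation}

First take $Y=X$, $y=1$, and $Z'=X_w$ with $\ell(w)=\ell(v)-1$. Since
$X_w\cap nX^v=n(X_w\cap X^v)$ is empty in all characteristics, the divisor
$q_{1*}(\cX_v\times_XX_w)$ misses the open cell. It is thus a sum of
Schubert divisors, and pairs to zero with $\xi_{w_0}$. We conclude that
$x_v=\xi_v$.

Now $r$ applications of (\ref{transfer}) show that
$\la\xi_{v_1}\cdots\xi_{v_r},Z\ra=
\la\xi_{w_0}^{\boxtimes r},\mathcal{D}\ra$. The divisor
$\mathcal{D}-\dv(\phi_Z)$ is a combination of pullbacks of Schubert
divisors $X_w$ from the factors of $X^r$. By the projection formula, each
of these contributes $\la\xi_{w_0},X_w\ra=0$. Finally, (\ref{cut}) for the
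trivial bundle gives
$\la\xi_{w_0}^{\boxtimes r},\dv(\phi_Z)\ra=m(\phi_Z)$. The last assertion
follows from Theorem \ref{ringthm}.
\end{proof}

As an application we obtain the arithmetic form of the duality theorem for
Schubert classes.

\begin{cor}
If $\ell(u)+\ell(v)=d+1$, then
\[
\wt{c}_{uv}^{\,w_0}=\begin{cases}
\displaystyle\sum_{\b\in\Phi^+}
\frac{\la\varpi_i,\b^\vee\ra}{\la\rho,\b^\vee\ra}
&\text{if $v=s_iw_0u$ for a simple reflection $s_i$},\\
0&\text{otherwise}.
\end{cases}
\]
\end{cor}

\begin{proof}
Here $\mathcal{D}\subset X\times X$ is $G$-invariant and misses the open
orbit. Hence $\mathcal{D}=\sum m_i\dv(\Delta_i)$, where $\Delta_i$ is the
invariant section of $L_{\varpi_i}\boxtimes L_{-w_0\varpi_i}$ which
restricts to $p_{w_0\varpi_i}$ on $X\times\{o\}$. Intersecting
$\mathcal{D}$ with a curve $X_{s_i}\times\{\mathrm{pt}\}$ shows that $m_i$
is the intersection number of $X^v$ with the cycle swept out by $X_{w_0u}$
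along this curve. That cycle is $X_{s_iw_0u}$ if $s_iw_0u>w_0u$, and zero
otherwise. So $m_i=1$ if $v=s_iw_0u$, and $m_i=0$ if not.

The equation of $\dv(\Delta_i)$ on $N^2$ is
$\Delta_i/(p_{w_0\varpi_i}\boxtimes p_{-\varpi_i})$. By Corollary
\ref{periods} and invariance, the mean of $\log\|\cdot\|^2$ for each of the
three sections is $-H_{w_0}(\varpi_i)$. The Mahler measure is therefore
$H_{w_0}(\varpi_i)$.
\end{proof}

\subsection{Hypersurfaces of small height}
Let $Z$ be an effective divisor on $X$, and let $Z_0$ be the linearly
equivalent combination of the Schubert divisors $X_w$. Then
$Z-Z_0=\dv(\phi_Z)$. Since $\omega_\l^d$ is an invariant volume form,
(\ref{cut}) gives
\begin{equation}
\label{hdiff}
h_\l(Z)-h_\l(Z_0)=\frac12\,\la\xi_{w_0},Z\ra\int_X\omega_\l^d.
\end{equation}
Thus Schubert cycles minimize the height among divisors exactly when
$\xi_{w_0}$ is nonnegative on effective divisors. For $G=\mathrm{SL}_2$
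this holds by Jensen's formula.

\begin{thm}
\label{smallthm}
Let $G$ be simple of type {\em A, B, C,} or {\em D} and rank $r$, and put
$n=\lfloor r/2\rfloor$. There is an irreducible horizontal divisor $Z$ on
$X$, of class $k\varpi_n$ for some $k\geq 1$, such that
\[
\frac1k\,\la\xi_{w_0},Z\ra\leq-\frac16\,r\log r+O(r).
\]
If $r$ is sufficiently large, then $h_\l(Z)<h_\l(Z_0)$ for every ample
$L_\l$.
\end{thm}

The proof uses a lower bound for the height of a Grassmannian.

\begin{prop}
\label{grass}
Let $Y$ be the Grassmannian of $n$-planes in $2n$-space, where $n\geq 2$,
and let $\l$ be the Pl\"ucker class. If $q=\lfloor 2n/3\rfloor$, then
\[
\mu:=\frac{2\,h_\l(Y)}{(n^2+1)\deg Y}\ \geq\ \frac{q}{2}\,(\H_q-1).
\]
\end{prop}

\begin{proof}
By (\ref{iter}) and Corollary \ref{hss}, the number $2h_\l(Y)$ is the sum
of $H_S$ over all pairs consisting of a maximal chain in the Bruhat order
of $Y$ and an element $S$ of that chain. Hence $\mu=\E\,H_S$, where $S$ is
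a uniformly chosen element of a uniformly chosen maximal chain. The law of
$S$ is invariant under the reflection $x\mapsto 2n+1-x$. By (\ref{hooks}),
\[
2\mu=\E\sum_{x\in S,\ y\notin S}\frac{1}{|x-y|}=\E\,(Q1_S,1_S),
\quad\text{where}\quad Qf(x)=\sum_{y\neq x}\frac{f(x)-f(y)}{|x-y|}.
\]
The operator $Q$ on $\R^{2n}$ is symmetric, and its eigenvalues are
$2\H_k$ for $0\leq k<2n$ (compare the continuous case in \cite{Tu}).
Indeed,
\[
Q(x^k)=\sum_{j=0}^{k-1}x^{k-1-j}\Bigl(\sum_{y<x}y^j-\sum_{y>x}y^j\Bigr)
\]
is a polynomial in $x$ with leading term $2\H_k\,x^k$.

We next describe the law of $S$. Let $V$ be the irreducible representation
of $\mathrm{SU}(2)$ of dimension $2n$, with orthonormal weight basis
$\epsilon_x$ and raising operator $E\epsilon_x=t_x\epsilon_{x+1}$, where
$t_x>0$ for $x<2n$. Let $S_0$ and $S_1$ be the least and greatest subsets.
The vector $\epsilon_{S_0}\in\bigwedge^nV$ generates an irreducible
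representation of dimension $n^2+1$. Its $i$-th weight vector is
proportional to both $E^i\epsilon_{S_0}$ and $(E^*)^{n^2-i}\epsilon_{S_1}$.
The product of the $t_x$ along a maximal chain does not depend on the
chain. Hence the square of the coefficient of $\epsilon_S$ in this weight
vector is proportional to the number of maximal chains through $S$. By
Schur's lemma,
\[
\mathrm{Prob}(S)=\int_{\mathrm{SU}(2)}|(g\epsilon_{S_0},\epsilon_S)|^2\,dg.
\]

For fixed $g$, the integrand is the determinantal measure of the orthogonal
projection $\Pi$ onto the span of $g\epsilon_1,\ldots,g\epsilon_n$. Let
$\Sigma_g$ be the covariance matrix of $1_S$ for this measure. If a vector
$f\in\R^{2n}$ is viewed as a diagonal matrix, then, with Hilbert-Schmidt
norms,
\[
(\Sigma_gf,f)=\|(1-\Pi)f\Pi\|^2\leq\tfrac12\|f\|^2
\qquad\text{and}\qquad \Tr\Sigma_g=n-\sum_x\Pi_{xx}^2.
\]
The space $\mathrm{End}(V)$ is the sum of the irreducible representations
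of dimensions $2k+1$ for $0\leq k<2n$, and the diagonal matrices are the
sum of their zero weight lines. If $\Pi^{(k)}$ are the components of $\Pi$,
then $\|\Pi\|^2=n$ and $\|\Pi^{(0)}\|^2=n/2$. Schur orthogonality gives
\[
\int\sum_x\Pi_{xx}^2\,dg=\sum_k\frac{\|\Pi^{(k)}\|^2}{2k+1}
\leq\frac n2+\frac n6.
\]
So the matrix $\Sigma=\int\Sigma_g\,dg$ satisfies $0\leq\Sigma\leq\frac12$
and $\Tr\Sigma\geq n/3\geq q/2$. As $Q$ is positive semidefinite, we
conclude that
\[
2\mu\geq\Tr(Q\Sigma)\geq\sum_{k=0}^{q-1}\H_k=q(\H_q-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{smallthm}]
Keep the notation of Proposition \ref{grass}. By the arithmetic
Hilbert-Samuel theorem and Minkowski's theorem \cite{GS2,Zh}, for large $k$
there is a nonzero section $s\in H^0(Y,L_\l^{k})$ with
$\sup\log\|s\|^2\leq-k(\mu-1)$. Write $s$ as a form of degree $k$ in the
Pl\"ucker coordinates, with integer coefficients.

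We may assume that $r\geq 4$. In the standard representation of $G$,
consider the $n\times n$ minors of $g\in G$ taken from the first $n$
columns and the first $2n$ rows. They are integral sections of
$L_{\varpi_n}$, and the sum of their squared norms is at most one.
Substituting them into $s$ produces a section $s'$ of $L_{k\varpi_n}$ with
$\sup\|s'\|\leq\sup\|s\|$. It is not zero, as one sees on the subgroup
$\mathrm{SL}_{2n}$ of $G$. By Theorem \ref{mahlerthm} and Corollary
\ref{periods},
\[
\la\xi_{w_0},\dv(s')\ra=m\bigl(s'/p_{w_0\varpi_n}^{\,k}\bigr)\leq
k\bigl(H_{w_0}(\varpi_n)-\mu+1\bigr).
\]

We have $H_{w_0}(\varpi_n)=
\sum_\b\la\varpi_n,\b^\vee\ra/\la\rho,\b^\vee\ra$. In the usual
coordinates, at most $h$ of the roots $\varepsilon_i-\varepsilon_j$ with
$i\leq n<j$ have $j-i=h$, so these roots contribute at most $r$. There are
$O(r^2)$ other nonzero terms, each with numerator at most $2$ and
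denominator at least $r-n$. Hence $H_{w_0}(\varpi_n)=O(r)$, while
$\mu\geq\frac16r\log r-O(r)$ by Proposition \ref{grass}.

The vertical components of $\dv(s')$ pair positively with $\xi_{w_0}$. The
class of each horizontal component is a multiple of $\varpi_n$, since the
classes of effective divisors are dominant. One of these components
therefore satisfies the required inequality. The last statement follows
from (\ref{hdiff}).
\end{proof}

\subsection{An example: $\Sp_4/B$}
Let $\a$ and $\b$ be the short and long simple roots, with $(\a,\a)=2$.
Write $\Om_1,\Om_2,\Om_3,\Om_4$ for the forms attached to $\a$, $\b$,
$\a+\b$, $2\a+\b$. Up to sign, the nonzero actions of root vectors on the
generators of $\Lambda$ are
\[
e_\b z_\a=z_{\a+\b},\qquad e_\a z_\b=2z_{\a+\b},\qquad
e_\a z_{\a+\b}=e_{\a+\b}z_\a=z_{2\a+\b}.
\]
All the denominators $D_v(\gamma_j)$ which occur are equal to $4$. For
$\l=a\varpi_\a+b\varpi_\b$, Proposition \ref{avprop} and (\ref{etadef})
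give the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|l|c|c|c|}\hline
v&\kappa_v&H_v(\l)&\eta_v(\l)-H_v(\l)\kappa_v\\ \hline
s_\a&\Om_1+\Om_3+\Om_4&a&b\,\Om_3+\frac{a+3b}{2}\,\Om_4\\
s_\b&\Om_2+2\Om_3+\Om_4&b&a\,\Om_3+\frac{3a}{2}\,\Om_4\\
s_\b s_\a&3\Om_1\Om_4+3\Om_3\Om_4&\frac43a+b&3b\,\Om_3\Om_4\\
s_\a s_\b&2\Om_2\Om_3+\Om_2\Om_4+2\Om_3\Om_4&a+\frac52b&
\frac a2\,\Om_2\Om_4+3a\,\Om_3\Om_4\\
s_\a s_\b s_\a&6\Om_1\Om_3\Om_4&\frac{11}{6}a+\frac52b&0\\
s_\b s_\a s_\b&6\Om_2\Om_3\Om_4&\frac43a+\frac{13}{6}b&0\\
w_0&6\Om&\frac{11}{6}a+\frac{13}{6}b&0\\ \hline
\end{array}
\]

The classes $\wh{x}_1$ and $\wh{x}_2$ of \cite{T5} are
$\wh{\varpi}_\b-\wh{\varpi}_\a$ and $\wh{\varpi}_\a$. The quadratic
relation of $\CH(X)$ lifts to
\[
\wh{x}_1^2+\wh{x}_2^2=2\eta_{s_\a}(\varpi_\a)-2\eta_{s_\a}(\varpi_\b)
+\eta_{s_\b}(\varpi_\b)=2\Om_1+\Om_2+2\Om_3+\Om_4,
\]
in agreement with the Bott-Chern form in \cite[Prop.\ 4]{T5}.

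For $\l=\rho$ we have $\omega_\rho=\Om_1+\Om_2+3\Om_3+2\Om_4$. In the order
of the table, the numbers $N_1^v(\rho^{\ell(v)})$ are $1,1,3,4,13,11,24$.
Since $\int_X\Om=1/6$, equations (\ref{Rdef}) and (\ref{iter}) express the
height as a sum of positive terms,
\[
2\,h_\rho(\Sp_4/B)=19+\frac{39}{2}+31+48+\frac{169}{3}+\frac{77}{2}+96
=\frac{925}{3}.
\]
This recovers the height $925/6$ found in \cite{T5}.

\end{document}
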